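\documentclass[12pt,a4paper]{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts,times,mathrsfs}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\qz}{\Q/\Z}
\newcommand{\OO}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cI}{\mathscr I}
\newcommand{\cO}{\mathscr O}
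\newcommand{\cU}{\mathscr U}
\newcommand{\cX}{\mathscr X}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[A short proof of the Saito--Sato theorem]{A short proof of the Saito--Sato theorem on zero-cycles and Brauer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Saito and Sato on the Brauer--Manin pairing of a variety over a $p$-adic field with a regular proper model. The main point is that a wildly ramified Brauer class becomes tame, with non-zero residue, over a suitable finite extension. This follows from an elementary argument on division algebras of degree $p$, which takes the place of higher class field theory.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a finite extension of $\Q_p$ with integer ring $\OO_k$, and consider a smooth proper geometrically integral $k$-variety $X$. Summing the local invariants of a Brauer class over the points of a $0$-cycle, one obtains Manin's pairing \cite{M}
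\begin{equation}\tag{M}\label{eq:M}
\CH_0(X)\times\Br(X)\lra\qz .
\end{equation}
Write $A_0(X)$ for the degree-zero part of $\CH_0(X)$. When $X$ is a curve $C$, Lichtenbaum's theorem \cite{L} says that both kernels of \eqref{eq:M} are zero and that the pairing gives an isomorphism
\begin{equation}\tag{L}\label{eq:L}
A_0(C)\simeq\Hom(\Br(C)/\Br(k),\qz).
\end{equation}
Saito and Sato \cite{SS} determined the right kernel, and the image of $A_0(X)$, in every dimension. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{}\label{sect:main}
Suppose that $X$ is the generic fiber of a regular scheme $\cX$, proper and flat over $\OO_k$. No condition is imposed on the closed fiber, and $\cX$ need not be projective.

\begin{thm}[{\cite{SS} Theorem 1.1.3}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(1)] The right kernel of \eqref{eq:M} is $\Br(\cX)$. Equivalently, $\CH_0(X)$ has dense image in the profinite group $\Hom(\Br(X)/\Br(\cX),\qz)$.
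\item[(2)] The pairing \eqref{eq:M} induces a surjection
\[ A_0(X)\lra\Hom\big(\Br(X)/(\Br(k)+\Br(\cX)),\qz\big). \]
\end{enumerate}
\end{thm}

\noindent
The prime-to-$p$ part of (1) goes back to Colliot-Th\'el\`ene and Saito \cite{CTS}. In \cite{SS} the purity of Brauer groups for $\cX$ is a hypothesis. We omit it because \v{C}esnavi\v{c}ius \cite{Ce} has since proved it. Its role here is the same as in \cite{SS}: it reduces the question to the generic points of the closed fiber.

\subsection{}
The difficulty in (1) lies in the \emph{wild} classes, those which are not split by any unramified extension. We remove it by the following result.

\begin{prop}\label{prop:key}
Let $K$ be a henselian discrete valuation field of characteristic $0$ whose residue field is finitely generated over $\bF_p$. Let $\omega\in\Br(K)$ be wild. Then there is a finite extension $L/K$ of ramification index $1$ such that
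\[ \omega_L=(\chi,\pi), \]
where $\pi$ is a prime element of $L$ and $\chi$ is an unramified character of $L$ of order $p$.
\end{prop}

\noindent
Here is the model case. Suppose that $K$ contains a primitive $p$-th root of unity $\zeta$, and that $\omega=(t,\pi)_\zeta$ for a unit $t$ whose residue class is not a $p$-th power. Take a unit $u$ with $K(\sqrt[p]{u})/K$ unramified of degree $p$. Over $L=K(\sqrt[p]{t/u})$ we have $\omega_L=(u,\pi)_\zeta$, and the character of $u$ survives because the residue extension of $L/K$ is purely inseparable.

Given Proposition \ref{prop:key}, assertion (1) follows from the \v{C}ebotarev density theorem. For (2) we show that finitely many closed points detect all of $\Br(X)/\Br(\cX)$, and apply \eqref{eq:L} to one curve through these points.

\subsection{}
The proof of (1) in \cite{SS} \S3 rests on Kato's duality for higher local fields, the reciprocity law of Kato and Saito, and Kerz's id\`ele class group. The proof of (2) in \cite{SS} \S5 uses de Jong's alterations and a study of the cohomology and the Picard group of a semistable model. None of these is needed below. Bright and Newton \cite{BN} gave another proof of (1) for $\cX$ smooth over $\OO_k$. They too reduce to the tame case, by a chain of blow-ups controlled by Kato's refined Swan conductor. Krishna and Majumder \cite{KM1}, \cite{KM2} used refined Swan conductors to prove the analogue of Theorem \ref{thm:main} in characteristic $p$, for projective models whose reduced closed fiber has simple normal crossings. Our argument involves no conductor and no filtration on the Brauer group.

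Several ideas are borrowed. The treatment of tame classes, by \v{C}ebotarev's theorem and transversal lifting of points, is that of \cite{CTS}. The Katz--Lang theorem already serves in \cite{SS} to bound the prime-to-$p$ part, and a reduction of the surjectivity statement to the case of a curve is the strategy of \cite{KM2}. For Galois extensions, the idea of enlarging an imperfect residue field so as to return to classical ramification theory appears in the appendix of \cite{AS} and in \cite{B}. The twist by a constant character in \S\ref{sect:key} is akin to \v{C}ebotarev's field-crossing argument. For the general theory of wild division algebras, of which we need only Lemma \ref{lem:div}, see \cite{Sa}. We have not found Proposition \ref{prop:key} in the literature.

\subsection{}
In \S\ref{sect:prelim} we collect the standard facts to be used. In \S\ref{sect:unr} we prove Proposition \ref{prop:key} and an unramifiedness theorem for models which need not be proper. Theorem \ref{thm:main} is deduced in \S\ref{sect:proof}. We do not treat the further results of \cite{SS} on henselian local rings, cubic surfaces and cycle class maps.

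\section*{Notation}

\subsection{}
For a torsion abelian group $M$, we write $M'$ for its prime-to-$p$ part and ${}_pM$ for the kernel of multiplication by $p$. A quotient by $\Br(k)$ means the quotient by its image. For a discrete valuation field $K$, we write $\OO_K$ for the valuation ring and $F_K$ for the residue field. If $K$ is henselian, $K^\ur$ is its maximal unramified extension.

\subsection{}
Cohomology is \'etale, and $\Br(T):=H^2(T,\Gm)$ for a scheme $T$. For $\chi\in H^1(T,\qz)$ and a unit $a$ on $T$, we denote by $(\chi,a)\in\Br(T)$ the cup product of $a$ with the image of $\chi$ in $H^2(T,\Z)$. This symbol is bilinear and commutes with pull-back.

\section{Preliminaries}\label{sect:prelim}

Everything in this section is known.

\subsection{Purity}\label{sect:purity}
Let $\cU$ be a regular integral scheme, flat and of finite type over $\OO_k$, with generic fiber $U$. The groups $\Br(\cU)\subset\Br(U)$ are subgroups of the Brauer group of the function field, and hence are torsion. For a generic point $\eta$ of the closed fiber, let $A_\eta$ be the henselization of $\cO_{\cU,\eta}$, with fraction field $K_\eta$.

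\begin{thm}[{\cite{Ce} Theorem 1.2}]\label{thm:purity}
A class $\omega\in\Br(U)$ lies in $\Br(\cU)$ if and only if it lies in $\Br(\cO_{\cU,\eta})$ for every $\eta$.
\end{thm}

\noindent
The condition at $\eta$ is equivalent to $\omega_{K_\eta}\in\Br(A_\eta)$. This follows from the localization sequence and the excision isomorphism $H^3_\eta(\cO_{\cU,\eta},\Gm)\simeq H^3_\eta(A_\eta,\Gm)$.

\subsection{Henselian fields}\label{sect:hensel}
Let $K$ be a henselian discrete valuation field of characteristic $0$, with prime element $\pi$. Reduction gives isomorphisms
\[ \Br(\OO_K)\simeq\Br(F_K),\qquad H^1(\OO_K,\qz)\simeq H^1(F_K,\qz). \]
Elements of the latter group are called \emph{unramified characters} of $K$. A class $\omega\in\Br(K)$ is \emph{tame} if $\omega_{K^\ur}=0$, and \emph{wild} otherwise. The decomposition $(K^\ur)^\times=\OO_{K^\ur}^\times\times\pi^{\Z}$ yields Witt's isomorphism (\cite{Se1} XII \S3, \cite{G} \S2)
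\begin{equation}\label{eq:witt}
\Br(\OO_K)\oplus H^1(\OO_K,\qz)\simeq\{\text{tame classes}\},\quad
(\omega_0,\chi)\mapsto\omega_0+(\chi,\pi).
\end{equation}

Let $D$ be a finite-dimensional division algebra over $K$, possibly commutative. The valuation extends uniquely to $D$, and the valuation ring $\OO_D$ consists of the elements integral over $\OO_K$ (\cite{TW} Chapter 1). The trace form being non-degenerate, $\OO_D$ is a free $\OO_K$-module of rank $[D:K]$. Filtering $\OO_D/\pi\OO_D$ by the powers of a prime element of $D$, we get
\begin{equation}\label{eq:ef}
[D:K]=e\cdot[\ol D:F_K],
\end{equation}
where $e$ is the ramification index and $\ol D$ is the residue division algebra.

\begin{lem}[cf.\ \cite{Se1} XII \S2]\label{lem:div}
If $D$ is a central division algebra of degree $n>1$ over $K$, then $\ol D\ne F_K$.
\end{lem}
\begin{proof}
A prime element of $D$ generates a commutative subfield of ramification index $e$, so $e\le n$. Since $[D:K]=n^2$, we have $[\ol D:F_K]\ge n$ by \eqref{eq:ef}.
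\end{proof}

\noindent
We also recall that an extension $E/K$ of degree $n$ splits such a $D$ if and only if it embeds into $D$. In that case the reduced trace $\Trd$ restricts to $\Tr_{E/K}$ on $E$.

\subsection{Good pairs}

\begin{defn}
A \emph{good pair} $(R,\pi)$ consists of a regular domain $R$, flat and finitely generated over $\OO_k$, and an element $\pi\in R$, such that $p\in\pi^eR^\times$ for some $e\ge1$ and $W:=\Spec(R/\pi R)$ is regular and integral.
\end{defn}

\noindent
Thus $W$ is a smooth connected variety over a finite field.

\begin{lem}\label{lem:pair}\leavevmode
\begin{enumerate}
\item[(1)] Let $R$ be a domain, flat and finitely generated over $\OO_k$. Let $\fp\ni p$ be a prime ideal such that $R_\fp$ is a discrete valuation ring with prime element $\pi\in R$. Then $(R[a^{-1}],\pi)$ is a good pair for some $a\in R-\fp$.
\item[(2)] Let $(R,\pi)$ be a good pair and let $w$ be a closed point of $W$. Then there are a finite extension $k'/k$ and an $\OO_k$-algebra map $s:R\to\OO_{k'}$ which sends $\pi$ to a prime element and induces an isomorphism $\kappa(w)\simeq F_{k'}$.
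\end{enumerate}
\end{lem}
\begin{proof}
(1) The relations $\fp=\pi R$ and $p\in\pi^eR^\times$, and the regularity of $R$ and $R/\fp$, hold after localization at $\fp$. Hence they hold in a neighborhood of $\fp$.

(2) Extend $\pi$ to a regular system of parameters $\pi,t_1,\dots,t_n$ at $w$. The quotient of the completed local ring by $(t_1,\dots,t_n)$ is a complete discrete valuation ring with prime element $\pi$ and finite residue field $\kappa(w)$. It has characteristic $0$ because $p\in\pi^eR^\times$. So it is of the form $\OO_{k'}$.
\end{proof}

\begin{prop}\label{prop:facts}
Let $(R,\pi)$ be a good pair.
\begin{enumerate}
\item[(1)] A non-zero element of $H^1(W,\qz)$ has non-zero restriction to some closed point of $W$.
\item[(2)] For every closed point $w\in W$, the map $H^1(W,\qz)'\to H^1(w,\qz)'$ has finite kernel.
\item[(3)] There is an exact sequence
\[ 0\lra\Br(R)'\lra\Br(R[\pi^{-1}])'\overset{\partial}{\lra}H^1(W,\qz)', \]
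compatible with maps of good pairs $(R,\pi)\to(R_1,\pi_1)$ sending $\pi$ to $\pi_1$.
\end{enumerate}
\end{prop}
\begin{proof}
Assertion (1) follows from the \v{C}ebotarev density theorem (\cite{Se2} Theorem 7). By Katz--Lang (\cite{KL} Theorem 1), the kernel of the map from $\pi_1^{\mathrm{ab}}(W)$ to the Galois group $\widehat\Z$ of the constant field is the product of a finite group and a pro-$p$ group. The Frobenius at $w$ maps to a non-zero integer in $\widehat\Z$, which gives (2). Assertion (3) is the usual residue sequence for torsion invertible on $R$, with its functoriality (\cite{CTSk} \S3.7).
\end{proof}

\noindent
Assertions (2) and (3) will be used only for Theorem \ref{thm:main}\,(2).

\section{The unramifiedness theorem}\label{sect:unr}

\subsection{Statement}
Let $\cU$ and $U$ be as in \S\ref{sect:purity}. For a finite extension $k'/k$, a point $P\in\cU(\OO_{k'})$ and a class $\omega\in\Br(U)$, let $\omega(P)\in\Br(k')$ be the pull-back of $\omega$ to the generic point of $\Spec(\OO_{k'})$.

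\begin{thm}\label{thm:unr}
A class $\omega\in\Br(U)$ lies in $\Br(\cU)$ if and only if $\omega(P)=0$ for all finite extensions $k'/k$ and all $P\in\cU(\OO_{k'})$.
\end{thm}

\noindent
We first derive this from Proposition \ref{prop:key}, which is proved in \S\ref{sect:key}.

\subsection{Proof of Theorem \ref{thm:unr}}
The condition is necessary because $\Br(\OO_{k'})=0$. Conversely, suppose that $\omega\notin\Br(\cU)$. By Theorem \ref{thm:purity} there is an $\eta$ with $\omega_{K_\eta}\notin\Br(A_\eta)$. Then for some finite extension $L/K_\eta$ and some prime element $\pi$ of $L$ we have
\begin{equation}\label{eq:tame}
\omega_L=\omega_0+(\chi,\pi),\qquad \omega_0\in\Br(\OO_L),\quad 0\ne\chi\in H^1(\OO_L,\qz).
\end{equation}
This is \eqref{eq:witt} with $L=K_\eta$ if $\omega_{K_\eta}$ is tame, and Proposition \ref{prop:key} if it is wild.

The ring $\OO_L$ is the filtered union of the $\OO_k$-subalgebras $R\ni\pi$ for which $(R,\pi)$ is a good pair. To see this, take a finite subset of $\OO_L$ containing $\pi$. It generates a finite separable extension $L_1$ of the function field of $U$. The ring $\OO_L\cap L_1$ is a discrete valuation ring with prime element $\pi$. It is a localization of the integral closure of $\cO_{\cU,\eta}$ in $L_1$, which is finite over $\cO_{\cU,\eta}$. Hence it is a local ring of a finitely generated $\OO_k$-subalgebra containing the given subset, and Lemma \ref{lem:pair}\,(1) applies.

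Cohomology commutes with filtered unions of rings. So for $R$ large enough the map $\Spec(\OO_L)\to\cU$ factors through $\Spec(R)$, the classes $\omega_0$ and $\chi$ are defined over $R$, and \eqref{eq:tame} holds in $\Br(R[\pi^{-1}])$. The restriction of $\chi$ to $W=\Spec(R/\pi R)$ is non-zero, since its pull-back to $F_L$ is non-zero. By Proposition \ref{prop:facts}\,(1) there is a closed point $w\in W$ with $\chi|_w\ne0$. Let $s:R\to\OO_{k'}$ be as in Lemma \ref{lem:pair}\,(2), and let $P\in\cU(\OO_{k'})$ be the resulting point. As $\Br(\OO_{k'})=0$, we get
\[ \omega(P)=(\chi_{\OO_{k'}},s(\pi)). \]
Here $s(\pi)$ is a prime element and $\chi_{\OO_{k'}}$ reduces to $\chi|_w\ne0$. Hence $\omega(P)\ne0$ by \eqref{eq:witt}. \qed

\subsection{Proof of Proposition \ref{prop:key}}\label{sect:key}
Let $K$ and $\omega$ be as in the proposition. We use the following lemma, whose proof is given afterwards.

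\begin{lem}\label{lem:totram}
There is a finite extension $K_1/K$ of ramification index $1$ such that $\omega_{K_1}$ is wild and is split by a totally ramified extension of $K_1$ of degree $p$.
\end{lem}

Replacing $K$ by $K_1$, we may assume that $\omega$ is split by a totally ramified extension $E/K$ of degree $p$. Let $\varpi$ be a prime element of $E$. Since $F_E=F_K$, we can choose a prime element $\pi$ of $K$ such that $\pi=\varpi^pu$ for a unit $u\in\OO_E$ with residue class $1$. The constant field of $F_K$ is finite, and its extension of degree $p$ provides an unramified character $\chi$ of $K$ of order $p$. Over $E$ we have
\[ (\chi,\pi)=(p\chi,\varpi)+(\chi,u)=(\chi,u)=0, \]
because $(\chi,u)$ lies in $\Br(\OO_E)$ and has trivial reduction.

Thus $\omega-(\chi,\pi)$ is split by $E$. It is wild, since $(\chi,\pi)$ is tame. So it is the class of a central division algebra $D$ of degree $p$. By Lemma \ref{lem:div} there is an $x\in\OO_D$ whose residue class is not in $F_K$. Put $L:=K(x)$. This field has degree $p$ and splits $D$, that is,
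\[ \omega_L=(\chi_L,\pi). \]
Since $F_L\ne F_K$, formula \eqref{eq:ef} shows that $[F_L:F_K]=p$ and that $\pi$ is a prime element of $L$. The extension $L/K$ is not unramified, because it splits a wild class. Hence $F_L/F_K$ is purely inseparable, and $\chi_L$ still has order $p$. This proves the proposition, granted the lemma. \qed

\begin{proof}[Proof of Lemma \ref{lem:totram}]
Fix a prime element $\pi$ of $K$. Inside an algebraic closure of $K$, consider the fields $M\supset K^\ur$ which have the same value group as $K$ and satisfy $\omega_M\ne0$. The field $K^\ur$ is one of them, and both conditions pass to unions of chains. By Zorn's lemma there is a maximal such field $M$. It is a henselian discrete valuation field with prime element $\pi$, and $F_M$ is separably closed.

Let $D$ be the central division algebra over $M$ with class $\omega_M$. Its residue algebra $\ol D$ is commutative, because the center of $\ol D$ is separably closed and so has trivial Brauer group. By Lemma \ref{lem:div}, $\ol D$ is a proper extension of $F_M$. Hence $F_M$ is imperfect. Choose $t\in\OO_M$ whose residue class $\ol t$ is not a $p$-th power, and consider the two polynomials
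\[ T^p-t\qquad\text{and}\qquad T^p-\pi T^{p-1}-t. \]
Both reduce to the irreducible polynomial $T^p-\ol t$. So each defines an extension of $M$ of degree $p$ and ramification index $1$, which splits $D$ by the maximality of $M$. It follows that $D$ has degree $p$, and that $\OO_D$ contains a root $x$ of the first polynomial and a root $y$ of the second. We have
\[ \Trd(x)=0,\qquad\Trd(y)=\pi,\qquad \ol x^{\,p}=\ol t=\ol y^{\,p}. \]
As $\ol D$ is a field of characteristic $p$, we get $\ol x=\ol y$. Therefore $z:=y-x$ has positive valuation and reduced trace $\pi$.

Let $E$ be a maximal subfield of $D$ containing $z$. It has degree $p$ and splits $\omega$. We claim that $E/M$ is totally ramified. Otherwise $\pi$ is a prime element of $E$ by \eqref{eq:ef}, so $z/\pi$ is an element of $\OO_E$ of trace $1$. Then the extension $F_E=\OO_E/\pi\OO_E$ of $F_M$ has degree $p$ and non-zero trace map, and hence is separable. This is impossible, since $F_M$ is separably closed.

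It remains to descend to a finite level. Write $E=M[T]/(g)$ with $g$ an Eisenstein polynomial. Let $K_1$ range over the finite subextensions of $M/K$ containing the coefficients of $g$. Then $g$ is Eisenstein over $K_1$, and $E$ is the union of the fields $K_1[T]/(g)$. So one of these fields splits $\omega$. The class $\omega_{K_1}$ is wild because $K_1^\ur=K_1K^\ur\subset M$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Let $X$ and $\cX$ be as in \S\ref{sect:main}.

\subsection{Proof of Theorem \ref{thm:main}\,(1)}
The invariant map of a local field is injective. So $\omega\in\Br(X)$ is in the right kernel of \eqref{eq:M} if and only if it vanishes at every closed point, or equivalently on $X(k')$ for every finite extension $k'/k$. By properness $X(k')=\cX(\OO_{k'})$, and Theorem \ref{thm:unr} shows that the right kernel is $\Br(\cX)$. The statement on density is the Pontryagin dual of this. \qed

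\subsection{Proof of Theorem \ref{thm:main}\,(2)}
We may assume that $\dim(X)\ge1$. By Chow's lemma there is a proper birational morphism to $\cX$ from an integral projective $\OO_k$-scheme. Since $\cX$ is normal, it is an isomorphism over an open subset $\cU\subset\cX$ containing all points of codimension $1$. The generic fiber $U$ of $\cU$ is quasi-projective, and $\Br(X)\cap\Br(\cU)=\Br(\cX)$ by Theorem \ref{thm:purity}. The next lemma will be proved in \S\ref{sect:finite}.

\begin{lem}\label{lem:finite}
There is a finite set $\Sigma$ of closed points of $U$ such that every $\omega\in\Br(X)$ which vanishes on $\Sigma$ lies in $\Br(\cX)$.
\end{lem}

There is a smooth geometrically integral curve in $U$ containing $\Sigma$ (cf.\ \cite{KA}). We recall the argument. Embed $U$ in $\bP^N_k$, let $\cI$ be the ideal sheaf of $\Sigma$ in $\bP^N_k$, and choose $m$ such that $\cI(m-1)$ is globally generated. The sections of $\cI(m)$ define an immersion of $U-\Sigma$ and generate $\cI/\cI^2$. If $\dim(U)\ge2$, a general section therefore cuts out a smooth geometrically integral hypersurface in $U-\Sigma$ by Bertini's theorem (\cite{J} Th\'eor\`eme 6.10), and is transversal to $U$ at the points of $\Sigma$. Its zero scheme in $U$ is then smooth and geometrically integral, and contains $\Sigma$. Repeating this, we reach a curve.

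Let $C$ be the smooth projective completion of this curve. As $X$ is proper, the inclusion extends to a morphism $f:C\to X$. The sequence
\[ 0\lra\Br(\cX)\lra\Br(X)\overset{f^*}{\lra}\Br(C) \]
is exact. Indeed, $\Ker(f^*)\subset\Br(\cX)$ by Lemma \ref{lem:finite}. Conversely, for $\omega\in\Br(\cX)$ the class $f^*\omega$ vanishes at all closed points of $C$, so it is zero by Lichtenbaum's theorem. Consequently $f^*$ induces an injection
\[ B:=\Br(X)/(\Br(k)+\Br(\cX))\lra\Br(C)/\Br(k). \]
The projection formula gives a commutative diagram
\[
\begin{CD}
A_0(C) @>{\sim}>> \Hom(\Br(C)/\Br(k),\qz)\\
@V{f_*}VV @VVV\\
A_0(X) @>>> \Hom(B,\qz).
\end{CD}
\]
The top arrow is \eqref{eq:L}, and the right arrow is surjective because $\qz$ is divisible. Hence the bottom arrow is surjective. \qed

\subsection{Proof of Lemma \ref{lem:finite}}\label{sect:finite}
Put $Q:=\Br(X)/\Br(\cX)$. Evaluation at a closed point of $X$ is well defined on $Q$. By Lemma \ref{lem:pair}\,(1), each generic point $\eta$ of the closed fiber has an affine neighborhood in $\cU$ given by a good pair $(R_\eta,\pi_\eta)$. Choose a closed point $w_\eta$ of $W_\eta:=\Spec(R_\eta/\pi_\eta R_\eta)$, lift it by Lemma \ref{lem:pair}\,(2), and let $v_\eta$ be the closed point of $U$ so obtained. Let $Q_1\subset Q$ be the subgroup of elements vanishing at all the $v_\eta$.

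We show that $Q_1$ has only finitely many elements of prime order. By Proposition \ref{prop:facts}\,(3) and Theorem \ref{thm:purity}, the residue maps embed $Q'$ into $\bigoplus_\eta H^1(W_\eta,\qz)'$. By their functoriality they send $Q_1'$ into
\[ \bigoplus_\eta\ \Ker\big(H^1(W_\eta,\qz)'\to H^1(w_\eta,\qz)'\big), \]
which is finite by Proposition \ref{prop:facts}\,(2). So $Q_1'$ is finite. As for the prime $p$, the group $H^2(X,\mu_p)$ is finite by the Hochschild--Serre spectral sequence, since the groups $H^i(X_{\ol k},\mu_p)$ are finite and finite Galois modules over $k$ have finite cohomology. Hence ${}_p\Br(X)$ is finite. The $p$-primary part of $\Br(X)$ is thus the sum of a finite group and finitely many copies of $\Q_p/\Z_p$. The same holds for each of its quotients, so ${}_pQ$ is finite.

For each element of prime order in $Q_1$, Theorem \ref{thm:unr} applied to $\cU$ gives a closed point of $U$ at which it does not vanish. Let $\Sigma$ consist of these points and the $v_\eta$. The elements of $Q$ vanishing on $\Sigma$ form a torsion group with no element of prime order, and such a group is zero. This proves Lemma \ref{lem:finite}, and with it Theorem \ref{thm:main}. \qed

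\end{document}
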